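# Locating the Decidability Border of Non-Regular Propositional Dynamic Logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study which non-regular path expressions can be added to $\mathcal{ALC}_{\mathsf{reg}}$, that is, to Propositional Dynamic Logic, without losing decidability. Harel, Pnueli and Stavi raised this question in 1981. The main positive result so far concerns visibly-pushdown languages that all share one partition of the alphabet into calls, internal letters and returns.

We determine the border exactly in two settings. First, we allow any finite set of partitions. Satisfiability is decidable, even for knowledge bases, if a simple *interference graph* on the partitions is acyclic, and it is $\Sigma^1_1$-complete otherwise. Second, we characterise the finite sets of programs $\{u^nvw^n \mid n\in\mathbb N\}$, for arbitrary words $u,v,w$, whose addition preserves decidability. We also prove that every non-regular program of this form, including $\{r^ns^n\mid n\in\mathbb N\}$, causes undecidability once roles are functional. Our results settle Bednarczyk's open problems on functionality, ABoxes and the $\mathsf{Self}$ operator.

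## 1. Introduction

Description logics [BHLS17] underlie the ontology language OWL, and path expressions let them describe reachability in graph-structured data. The basic logic with this ability is $\mathcal{ALC}_{\mathsf{reg}}$. It coincides with Propositional Dynamic Logic (PDL) [FL79, Sch91], where path expressions are read as programs. Regular expressions model iteration but not recursion, so one would like to know which non-regular languages can be added while satisfiability stays decidable.

Harel, Pnueli and Stavi [HPS81, HPS83] started the search for this border. Write $u^\#vw^\#$ for $\{u^nvw^n\mid n\in\mathbb N\}$. They showed that $r^\#sr^\#$ causes undecidability, as does the pair $r^\#s^\#$, $s^\#r^\#$. In contrast, Koren and Pnueli [KP83] proved decidability for $r^\#s^\#$ alone and discussed some further programs. Harel and Raz [HR93] treated a larger class. Löding, Lutz and Serre [LLS07] then proved that $\mathcal{ALC}_{\mathsf{vpl}}$, which admits all visibly-pushdown languages over *one* partition of the alphabet, is 2ExpTime-complete.

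Bruse and Lange [BL21] have since obtained a more expressive decidable fixpoint logic, again based on visibly-pushdown languages. On the negative side, Göller and Nowotka [GN07] proved undecidability for multi-stack automata. Bednarczyk [Bed24] did so for $\mathcal{ALC}_{\mathsf{vpl}}$ with nominals or with $\mathsf{Self}$, and for non-regular queries. He left open the cases of functionality, of ABoxes, and of $\mathsf{Self}$ combined with $r^\#s^\#$ only.

**Motivation and contribution.** These results give examples on both sides of the border, but no criterion separating them. For instance, requiring a common partition excludes the undecidable pair $r^\#s^\#$, $s^\#r^\#$. It equally excludes $r^\#s^\#$, $s^\#t^\#$, which turns out to be harmless. We give exact and easily checked criteria.

- Sections 3 and 4 classify all finite sets of pushdown alphabets. If their interference graph is acyclic, knowledge-base satisfiability is decidable (Theorem 3.7). Otherwise concept satisfiability is $\Sigma^1_1$-complete (Theorem 4.4). Unlike $\mathcal{ALC}_{\mathsf{vpl}}$, the decidable logics admit no common elementary bound (Proposition 4.5).
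- Section 5 classifies all finite sets of programs $u^\#vw^\#$ (Theorem 5.6). There are exactly two causes of undecidability: a cycle of overlapping programs, and two programs that traverse the same word at different relative speeds.
- Section 6 shows that with functional roles *no* non-regular program $u^\#vw^\#$ can be added (Theorem 6.2). Thus the Koren–Pnueli theorem fails for deterministic PDL.

The questions on ABoxes and $\mathsf{Self}$ have positive answers (Corollaries 3.8 and 3.9).

Our decision procedure follows one existential restriction at a time, an idea from [HR93, LLS07]. Its new ingredient is that non-interfering stacks fit into one higher-order stack; see [CPSW15] for a related treatment of ordered stacks. Copying rows along matched pairs goes back to [HPS83], and the use of branching to overcome restrictions on several stacks appears in [ABKS12].

## 2. Preliminaries

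We assume the basics of $\mathcal{ALC}$ [BHLS17] and of automata theory.

**$\mathcal{ALC}$ with path expressions.** Given a family $\mathcal L$ of languages over role names and tests, the logic $\mathcal{ALC}_{\mathsf{reg}}[\mathcal L]$ has the syntax
$$C ::= \top \mid A\mid \neg C\mid C\sqcap C\mid \exists\pi.C,\qquad \pi ::= r\mid C?\mid L\mid \pi\pi\mid \pi+\pi\mid\pi^*,$$
where $A$ is a concept name, $r$ a role name and $L\in\mathcal L$. An element satisfies $\exists\pi.C$ if some path matching $\pi$ leads from it to an element of $C$. A test $C?$ checks $C$ at the current element. We use $\forall$, $\sqcup$, $\to$ and $\bot$ as usual.

A *knowledge base* (KB) consists of a TBox of inclusions $C\sqsubseteq D$ and an ABox of assertions $C(a)$, $r(a,b)$ and $\neg r(a,b)$. We use two standard facts. Unravelling an interpretation into a tree preserves all concepts. For concept satisfiability, a TBox can be moved into the concept under $\forall(r_1+\dots+r_n)^*$, where the $r_i$ are all the role names in use.

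**Pushdown alphabets.** A *pushdown alphabet* $P$ is a triple of disjoint finite sets of role names: its *calls*, *internal letters* and *returns*. Their union is $\mathrm{supp}\,P$.

A *visibly-pushdown automaton* (VPA) over $P$ reads tests and letters of $\mathrm{supp}\,P$, and accepts by final state. It pushes one symbol on a call, pops one on a return, and otherwise leaves its stack alone. On an empty stack, a return sees $\lhd$ and removes nothing. A VPA with $n$ states has a deterministic equivalent with $2^{O(n^2)}$ states [AM09].

For a finite set $\mathcal P$ of pushdown alphabets, $\mathcal{ALC}_{\mathcal P}$ admits all languages given by VPAs over members of $\mathcal P$. Thus $\mathcal{ALC}_{\mathsf{vpl}}$ is the case $|\mathcal P|=1$. We assume that each alphabet has a call and a return, since otherwise its languages are regular.

**Pending calls.** For a word $h$ of role names, we compute a list $\mathrm{pend}_P(h)$ of positions from left to right.

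- A call appends its own position.
- A return deletes the last entry, if there is one, and is then *matched* with it.
- An internal letter changes nothing.
- A letter outside $\mathrm{supp}\,P$ empties the list.

A word over $\mathrm{supp}\,P$ is *well-matched* if all its calls and returns are matched. A *$P$-block* consists of a call, a well-matched word and a return, in this order.

## 3. Positive results: Acyclic interference

**Definition 3.1.** Let $P,Q$ be pushdown alphabets and $S=\mathrm{supp}\,P\cap\mathrm{supp}\,Q$. We say that $P$ *interferes* with $Q$, written $P\rightsquigarrow Q$, if all of the following hold.

- **(IRet)** $S$ contains a return of $P$.
- **(IDiff)** $P$ and $Q$ classify some letter of $S$ differently.
- **(IAct)** $S$ contains a call of $Q$, or it contains both a return of $Q$ and a call of $P$.

The *interference graph* of $\mathcal P$ is $(\mathcal P,\rightsquigarrow)$.

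**Example 3.2.** Put $P_{rs}=(\{r\},\emptyset,\{s\})$. The graph of $\{P_{rs},P_{st}\}$ has one edge, and that of $\{P_{rs},P_{sr}\}$ is a cycle. The graph of $\{P_{rs},(\{r\},\{s\},\{t\})\}$ is acyclic. The alphabets $(\{r\},\{t\},\{s\})$ and $(\{r,t\},\emptyset,\{s\})$ interfere with each other.

Without interference, a block of one alphabet can only preserve or erase the stack of the other.

**Lemma 3.3.** *Suppose $P\not\rightsquigarrow Q$. For every word $g$ and $P$-block $b$, the list $\mathrm{pend}_Q(gb)$ is empty or equals $\mathrm{pend}_Q(g)$.*

*Proof.* If (IRet) fails, the last letter of $b$ empties the list.

Suppose (IDiff) fails. If $b\in S^*$, then $b$ is well-matched for $Q$ and the list is unchanged. Otherwise the last letter of $b$ outside $S$ empties the list. The rest of $b$ is a suffix of a well-matched word, so it leaves no call pending.

Suppose (IAct) fails, so that $S$ has no call of $Q$. If $b\notin S^*$, the list is emptied and never refilled. If $b\in S^*$, then $S$ contains a call of $P$ and hence no return of $Q$. So all letters of $b$ are internal for $Q$. ∎

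For the rest of the section, let $\mathcal P=\{P_1,\dots,P_k\}$ have an acyclic interference graph. We number the alphabets so that $P_i\rightsquigarrow P_j$ implies $i<j$, and write $\mathrm{pend}_i$ for $\mathrm{pend}_{P_i}$.

**Games with several stacks.** A *$\mathcal P$-automaton* has a finite control and one initially empty stack per alphabet. A transition is either idle or reads a role name $x$. In the second case it acts on stack $i$ as a VPA over $P_i$ would if $x\in\mathrm{supp}\,P_i$, and empties that stack otherwise. The transition specifies the symbols pushed and popped, and is enabled only if the latter are on top. After reading $h$, stack $i$ therefore holds one symbol per entry of $\mathrm{pend}_i(h)$.

A *$\mathcal P$-game* is a $\mathcal P$-automaton whose states are divided between Eve and Adam, with a Büchi condition for Eve. A player who cannot move loses.

An *order-$0$ stack* is a symbol, and an *order-$i$ stack* is a non-empty sequence of order-$(i-1)$ stacks. For an order-$k$ stack $\sigma$, let $\mathrm{top}_i(\sigma)$ be its topmost order-$i$ stack. Let $\mathrm{rest}_i(\sigma)$ be $\mathrm{top}_i(\sigma)$ without its last element. The operation $\mathrm{push}_i$ duplicates this last element, and $\mathrm{pop}_i$ deletes it. An order-$k$ pushdown automaton uses these operations, and may read and rewrite the top symbol. Parity games on the configuration graphs of such automata are solvable in $k$-ExpTime [Cac03].

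**Lemma 3.4.** *For fixed $k$, the winner of a $\mathcal P$-game is computable in $k$-ExpTime.*

*Proof.* We simulate the game by an order-$k$ pushdown game of polynomial size. Its control holds the original state and the set $E$ of currently empty stacks. Idle transitions affect only the control.

When a player announces a transition reading $x$, let $J$ be the set of all $i\notin E$ such that $x$ is a return of $P_i$. We proceed in three steps.

1. Rewrite the top symbol to a *record* consisting of the transition and $E$.
2. Apply $\mathrm{push}_j$ for each $j$ such that $x$ is a call of $P_j$, in decreasing order of $j$.
3. Apply $\mathrm{pop}_i$ for each $i\in J$, in increasing order of $i$, and inspect each record that is exposed.

If $x$ is a return of $P_i$ and a call of $P_j$, then $P_i\rightsquigarrow P_j$. So every order used in step 3 is smaller than every order used in step 2.

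We show that $\mathrm{pop}_i$ exposes the record of the matching call. Let $x_1x_2\cdots$ be the role names read. While $x_n$ is processed, let $\sigma_n$ be the stack after step 1 and $\sigma'_n$ the stack after step 3. The invariant is:

**(Inv)** If $\ell$ is the last entry of $\mathrm{pend}_i(x_1\cdots x_n)$, then $\mathrm{rest}_i(\sigma'_n)=\mathrm{top}_i(\sigma_\ell)$.

Note that $\mathrm{rest}_i$ is unchanged by rewriting and by operations of order below $i$. Also, $\mathrm{top}_i$ is unchanged by $\mathrm{push}_j$ for $j>i$.

Assume (Inv) below $n$. For $i\in J$, the operations preceding $\mathrm{pop}_i$ preserve $\mathrm{rest}_i$. Hence $\mathrm{pop}_i$ is defined and makes $\mathrm{top}_i$ equal to $\mathrm{top}_i(\sigma_\ell)$, where $\ell$ is the matching call. In particular, it exposes the record of that call.

To prove (Inv) for $n$, take $i$ with $\mathrm{pend}_i(x_1\cdots x_n)$ non-empty.

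- Suppose $x_n$ is a call of $P_i$. The operations before $\mathrm{push}_i$ have higher order and those after it have lower order. So $\mathrm{rest}_i(\sigma'_n)=\mathrm{top}_i(\sigma_n)$.
- Suppose $x_n$ is not a call of $P_i$ and all members of $J$ are below $i$. Then $x_n$ is internal for $P_i$, and neither $\mathrm{pend}_i$ nor $\mathrm{rest}_i$ changes.
- Suppose $m=\max J\ge i$, and let $\ell$ be the $P_m$-call matched with $n$. Then $\mathrm{top}_m(\sigma'_n)=\mathrm{top}_m(\sigma_\ell)$, so $\mathrm{rest}_i(\sigma'_n)=\mathrm{rest}_i(\sigma'_{\ell-1})$. The word $x_\ell\cdots x_n$ is a $P_m$-block and $P_m\not\rightsquigarrow P_i$. By Lemma 3.3, the non-empty list $\mathrm{pend}_i(x_1\cdots x_n)$ equals $\mathrm{pend}_i(x_1\cdots x_{\ell-1})$. Now apply (Inv) for $\ell-1$.

The exposed records show which symbols were pushed and whether the popped stacks become empty. So we can update $E$ and check that the announced transition was enabled. If it was not, the announcing player loses. The two games have the same winner. ∎

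**From knowledge bases to games.** Give a concept name to every subconcept and to its negation. For each existential restriction, state its meaning by one existential and one universal inclusion. Then decompose the universal ones along the regular operations. For example, replace $A\sqsubseteq\forall\pi^*.B$ by $A\sqsubseteq A'$, $A'\sqsubseteq B$ and $A'\sqsubseteq\forall\pi.A'$.

This gives, in polynomial time, an equisatisfiable KB $\mathcal K$ in which all tests and concept assertions use concept names. Its TBox consists of:

- propositional inclusions;
- *boxes* $A\sqsubseteq\forall\beta.B$, where $\beta$ is a role name or a VPA;
- *tasks* $A\sqsubseteq\exists\pi.B$.

If the ABox contains both $r(a,b)$ and $\neg r(a,b)$, we reject. If it mentions no individual, we add one.

A *type* is a set of concept names of $\mathcal K$ satisfying the propositional inclusions. Let $\theta$ assign types to the individuals, respecting the concept assertions. The *ABox graph* has the individuals as nodes, labelled by $\theta$, and the positive role assertions as edges.

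A *trace* is a sequence $\tau_0x_1\tau_1\cdots x_n\tau_n$ of types and role names. It *ends in a violation* if, for some box $A\sqsubseteq\forall\beta.B$, one of its suffixes starts in a type containing $A$, matches $\beta$, and ends in a type without $B$. A trace starting with $\theta(a)$ is *$a$-bad* if it ends in a violation after we prepend the trace of some, possibly empty, ABox walk to $a$.

**Lemma 3.5.** *A deterministic $\mathcal P$-automaton of exponential size recognises the $a$-bad traces.*

*Proof.* Types are read by idle transitions. Boxes over role names need only finite memory.

For each $P$, a VPA $N_P$ with polynomially many states detects violations of the boxes over $P$ in traces whose roles lie in $\mathrm{supp}\,P$. It skips a prefix while pushing dummy symbols. It then simulates the VPA of a box, treating dummies as $\lhd$.

Let $N_P^a$ be the variant that may also start in any configuration which the VPA of a box $A\sqsubseteq\forall\beta.B$ reaches at $a$, along an ABox walk from an individual whose type contains $A$. These are reachable configurations of a pushdown system. For each state, the possible stack contents, read from the top, are therefore accepted by a finite automaton of polynomial size [EHRS00]. We remove its useless states.

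In place of the inherited stack, $N_P^a$ keeps a state of this finite automaton. Whenever it meets a return with its own stack empty, it guesses the next inherited symbol and advances the automaton. Once it has guessed $\lhd$, it keeps seeing $\lhd$. (This is a quotient construction, cf. [OS17].)

Determinise all these VPAs. On the stack of $P$, run $N_P^a$ until the first role outside $\mathrm{supp}\,P$, and restart with $N_P$ after each such role. ∎

Every task $A\sqsubseteq\exists\pi.B$ has a nondeterministic $\mathcal P$-automaton recognising the traces that match $\pi$ and end in a type containing $B$. It simulates a finite automaton for $\pi$, and runs each VPA on the stack of its alphabet. It can be started on arbitrary stack contents. For this it keeps one bit, saved with every push, that tells whether the stack of the current VPA is empty.

The game $G_{\theta,a}$ runs these automata in product with the automaton of Lemma 3.5. It starts at the type $\theta(a)$ and proceeds in rounds.

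1. Adam either keeps the current task, or replaces it by a freshly started task whose left-hand side belongs to the current type. In the first round he must start a task.
2. Eve advances the automaton of the task. She either reaches acceptance at the current type and wins, or reads one role name and chooses the next type.

Eve loses as soon as the trace is $a$-bad. She wins an infinite play exactly if Adam starts infinitely many tasks. This is a $\mathcal P$-game of exponential size.

**Lemma 3.6.** *$\mathcal K$ is satisfiable if and only if, for some $\theta$, Eve wins $G_{\theta,a}$ for all individuals $a$.*

*Proof.* Given a model, let $\theta$ record the types of the individuals. Eve walks through the model from $a$, announces true types, and follows a finite witness path for the current task. An ABox walk followed by her walk is a path of the model, so her trace is never $a$-bad. If Adam stops starting tasks, she completes the last one.

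Conversely, fix winning strategies. The play prefixes of $G_{\theta,a}$ that respect the strategy and stop at the beginning of a round form a tree. Its nodes carry types and its edges carry role names. Attach this tree to the ABox graph by identifying its root with $a$.

The result satisfies the ABox and the propositional inclusions. Every path in it is a suffix of an ABox walk followed by a path from the root of one tree, so all boxes hold. At any node, Adam can start any applicable task and keep it forever. Eve must then complete the task, which yields a witness path from that node. ∎

There are exponentially many choices of $\theta$, so Lemmas 3.4 and 3.6 give the main result of this section.

**Theorem 3.7.** *If $\mathcal P$ consists of $k\ge1$ alphabets and its interference graph is acyclic, then knowledge-base satisfiability for $\mathcal{ALC}_{\mathcal P}$ is decidable in $(k+1)$-ExpTime. This holds even if $\mathcal P$ is part of the input.*

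For $k=1$, the bound matches the lower bound of [LLS07].

**Corollary 3.8.** *Knowledge-base satisfiability for $\mathcal{ALC}_{\mathsf{vpl}}$ is 2ExpTime-complete.*

Recall that $\exists t.\mathsf{Self}$ holds at the elements with a $t$-loop.

**Corollary 3.9.** *Concept satisfiability for $\mathcal{ALC}_{\mathsf{reg}}[r^\#s^\#]$ with $\mathsf{Self}$ is in 2ExpTime.*

*Proof.* Replace $\exists t.\mathsf{Self}$ by a fresh name $A_t$, each role $t$ by $t+A_t?$, and $r^\#s^\#$ by the visibly-pushdown language
$$r^\#s^\#\ \cup\ \{r^iA_r?\,r^js^m\mid i+j\le m\}\ \cup\ \{r^ms^iA_s?\,s^j\mid m\ge i+j\}.$$
If $A_t$ is interpreted as $\exists t.\mathsf{Self}$, the translation changes no meaning.

Conversely, unravel a model of the translation and add a $t$-loop at each element of $A_t$. Deleting the loop steps from an $r^ns^n$-path leaves a tree path that matches the displayed language. Every such tree path can be padded back with loop steps. So the original concept holds. ∎

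## 4. Negative results I: Cyclic interference

We first turn interference into operations on two stacks. A word *pushes* $X$ if it is a call of $X$ surrounded by $X$-well-matched words. It *pops* $X$ if it is a return of $X$ surrounded by such words. A *transfer* from $X$ to $Y$ is a word that pops $X$ and pushes $Y$. A *joint pop* is a word that pops both.

**Lemma 4.1.** *If $P\rightsquigarrow Q$, then there is a transfer from $P$ to $Q$, or there are both a transfer from $Q$ to $P$ and a joint pop.*

*Proof.* Let $\{X,Y\}=\{P,Q\}$. Give each letter of $S$ a *sign* in $\{+,0,-\}^2$, recording whether it is a call, internal or a return, first for $X$ and then for $Y$.

*Claim.* If $S$ contains a return of $X$ and a call of $Y$, then there is a transfer from $X$ to $Y$, unless all such returns have sign $(-,-)$ and all such calls have sign $(+,+)$.

Indeed, a letter of sign $(-,+)$ is itself a transfer. If there is none, one of the following rows applies.

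| return $x$ of $X$ | call $y$ of $Y$ | transfer |
|---|---|---|
| $(-,0)$ | $(0,+)$ | $xy$ |
| $(-,0)$ | $(+,+)$ | $yxx$ |
| $(-,-)$ | $(0,+)$ | $yyx$ |

Now assume that there is no transfer from $P$ to $Q$.

Suppose $S$ contains a call of $Q$. By the claim, all $P$-returns in $S$ have sign $(-,-)$, and all $Q$-calls in $S$ have sign $(+,+)$. Both kinds occur, and any of the former is a joint pop. The letter given by (IDiff) is of neither kind, so it is a call of $P$ or a return of $Q$ with unequal signs. The claim now gives a transfer from $Q$ to $P$.

Suppose $S$ contains no call of $Q$. By (IAct), it contains a return of $Q$ and a call of $P$, and no letter has sign $(+,+)$. The claim gives a transfer $t$ from $Q$ to $P$. Let $x\in S$ be a return of $P$. Either $x$ is a return of $Q$ and hence a joint pop, or $x$ is internal for $Q$ and $txx$ is a joint pop. ∎

**The problem we reduce from.** An instance consists of an alphabet $\Gamma$, a separator $\$\notin\Gamma$, a word $w_0\in\Gamma^+$, a regular language $F$, and a regular letter-to-letter relation $R$. A *solution* is an infinite sequence $w_0,w_1,\dots$ in $\Gamma^+$ with $(\$w_n\$,w_{n+1})\in R$ for all $n$, and with $w_n\in F$ for infinitely many $n$.

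Solvability is $\Sigma^1_1$-hard. Indeed, it is $\Sigma^1_1$-hard to decide whether a nondeterministic Turing machine has a run on the blank tape that visits a given state infinitely often [Har86]. Take its configurations as the $w_n$, extended by one cell at each end in every step.

**Writing and reading.** Let $M_P$ be the visibly-pushdown language of $P$-well-matched words followed by one return. For each $P$ and all stack symbols $\gamma\neq\gamma'$ in use, we take the inclusions

- **(SMatch)** $\mathrm{Write}_{P,\gamma}\sqsubseteq\forall M_P.\mathrm{Read}_{P,\gamma}$,
- **(SUniq)** $\mathrm{Read}_{P,\gamma}\sqcap\mathrm{Read}_{P,\gamma'}\sqsubseteq\bot$.

A call *writes* $\gamma$ if it is followed by the test $\mathrm{Write}_{P,\gamma}?$. A return *reads* $\gamma$ if it is followed by $\mathrm{Read}_{P,\gamma}?$. Transfers and joint pops read and write at their unmatched letters.

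On every path of a model, a read that is matched with a write names the same symbol. Conversely, consider a tree of such instructions in which every read is matched with a write of the same symbol. Interpret the Write names as instructed, and the Read names minimally subject to (SMatch). All tests then hold. So does (SUniq), because a return has at most one matching call for each alphabet.

We can also assert the existence of an infinite path accepted by a Büchi automaton over role names and tests. We require $A_{q_0}$ for the initial state and add, for every state $q$,
$$A_q\sqsubseteq\bigsqcup_{q'\text{ accepting}}\exists\pi_{q,q'}.A_{q'}.$$
Here $\pi_{q,q'}$ describes the runs from $q$ to $q'$ that traverse at least one role. Every model contains an accepted path. Conversely, an accepted path in a tree satisfies these inclusions when $A_q$ marks the visits to $q$. It therefore suffices to describe suitable Büchi automata.

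**Lemma 4.2.** *Suppose there are transfers along all edges of a cycle $P_0,\dots,P_{k-1},P_0$. Then concept satisfiability is $\Sigma^1_1$-hard.*

*Proof.* A word is *stored* on a stack if its letters are the topmost symbols, in either orientation, and the lowest of them is flagged.

A *pass* repeats the transfer from $P_i$ to $P_{i+1}$. It reads the stored word down to its flagged letter and writes the letters it reads, flagging the first. This stores the word on $P_{i+1}$ in the opposite orientation. Using finite control, a pass can instead write an image of the word under $R$ and check this image against $F$.

The automaton first stores $w_0$ on $P_0$. It remembers the current alphabet and orientation, and repeats three steps:

1. Make a pass and write $\$$ on top.
2. Make another pass and write $\$$ on top. The stored word is now $\$w_n\$$.
3. Make a pass applying $R$, and visit an accepting state if the result is in $F$.

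From the first write of a word on $P_i$ to its last read, all roles lie in $\mathrm{supp}\,P_i$. By induction, each read is thus matched with the intended write. So an accepted path in a model yields a solution, and a solution yields a path-shaped model. ∎

**Lemma 4.3.** *Suppose there are a transfer from $X$ to $Y$ and a joint pop. Then concept satisfiability is $\Sigma^1_1$-hard.*

*Proof.* The automaton uses one call of $X$ to write
$$\$\,w_0\,\$\,w_1^{\mathrm{rev}}\,\$\,w_2\,\$\,w_3^{\mathrm{rev}}\cdots,$$
guessing $w_1,w_2,\dots\in\Gamma^+$. It visits an accepting state after each word of $F$. After writing $w_{n+1}$, it tests for the existence of a finite side path that does the following.

1. Transfer one or more letters of $\Gamma$ from $X$ to $Y$, flagging the first.
2. Apply joint pops until the flagged letter is read from $Y$. Check that the word read from $X$ lies in $\$\Gamma^+\$$. Check also that the two words read, both reversed if $n+1$ is odd, form a pair in $R$.

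These conditions are regular, and the side path stays within both supports.

The second phase begins by reading $\$$. Hence the first phase transfers exactly $w_{n+1}$, and the second reads exactly $\$w_n\$$ from $X$. Since orientations alternate, the two words are read in the same direction. So the test certifies $(\$w_n\$,w_{n+1})\in R$.

Conversely, a solution gives a tree model consisting of the main path and a separate side path for every test. ∎

By Lemma 4.1, every cycle of interference meets the hypothesis of Lemma 4.2 or of Lemma 4.3. For the upper bound, a satisfiable concept has a countable model, and truth in a countable interpretation is arithmetical.

**Theorem 4.4.** *If the interference graph of $\mathcal P$ has a cycle, then concept satisfiability for $\mathcal{ALC}_{\mathcal P}$ is $\Sigma^1_1$-complete.*

The same tools show that the tower in Theorem 3.7 cannot have bounded height.

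**Proposition 4.5.** *If an acyclic $\mathcal P$ is part of the input, concept satisfiability is not elementary.*

*Proof.* Satisfiability of first-order sentences $\mathsf Q_1x_1\cdots\mathsf Q_kx_k\,\psi$ over non-empty finite words is not elementary [Sto74]. For $0\le i\le k$ let $P_i=(\{r_i\},\emptyset,\{r_{i+1}\})$. The interference graph is a path, and $r_{i+1}$ is a transfer from $P_i$ to $P_{i+1}$.

We define concepts $C_i$ certifying that the word stored on $P_i$, with positions marked for $x_1,\dots,x_i$, satisfies the rest of the sentence.

- $C_k$ asks for a path that reads the word and checks $\psi$ with a finite automaton.
- If $\mathsf Q_i=\exists$, then $C_{i-1}$ asks for a pass that marks one letter with $x_i$ and ends in $C_i$.
- If $\mathsf Q_i=\forall$, then $C_{i-1}$ asks for a pass that marks nothing. Before each transfer, it tests that one can mark the next letter, finish the pass and end in $C_i$.

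By downward induction, $C_i$ implies its intended meaning. Whenever that meaning is true, $C_i$ can be satisfied by attaching fresh branches. So the sentence is satisfiable exactly if some model has a path that stores a word on $P_0$ and ends in $C_0$. The construction has elementary size. ∎

## 5. Positive and negative results: Individual programs

We now add single languages rather than whole classes. A *paired loop* is a language $L=u^\#vw^\#$, where $u,v,w$ are words of role names and $u,w$ are non-empty. Its *axis* is the two-sided infinite word $z=\cdots uu\,v\,ww\cdots$, and its *slope* is $|u|/|w|$. The axis determines the periodic words $\lambda(z)=\cdots uuu\cdots$ and $\rho(z)=\cdots www\cdots$. All two-sided words are taken up to shift.

The axis is periodic exactly if $vw^\omega=u^\omega$. In that case $L$ consists of the prefixes of $u^\omega$ whose lengths lie in an arithmetic progression, so it is regular and can be ignored. Otherwise we call $L$ *proper*.

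**Definition 5.1.** A finite set $\mathcal H$ of proper paired loops is *tame* if both conditions below hold.

- **(HSlope)** Members of $\mathcal H$ with the same axis have the same slope.
- **(HAcyc)** The graph with an edge $\lambda(z)\to\rho(z)$ for each axis $z$ of $\mathcal H$ has no cycle. Self-loops count as cycles.

**Example 5.2.** The sets $\{r^\#s^\#,s^\#t^\#,r^\#t^\#\}$ and $\{r^\#s^\#,r^\#t(ss)^\#\}$ are tame. The set $\{r^\#s^\#,r^\#(ss)^\#\}$ violates (HSlope). The sets $\{r^\#sr^\#\}$, $\{(rs)^\#(sr)^\#\}$ and $\{r^\#s^\#,s^\#t^\#,t^\#r^\#\}$ violate (HAcyc).

Fix a common multiple $M$ of all lengths $|u|$ and $|w|$ in $\mathcal H$. A *break* of a word is a position $i$ such that the letters at $i$ and $i+M$ exist and differ. Each axis has at least one break, and only finitely many.

**Lemma 5.3.** *If $\mathcal H$ is tame, then concept satisfiability for $\mathcal{ALC}_{\mathsf{reg}}[\mathcal H]$ is decidable.*

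*Proof.* We refine the role names by finite information and apply Theorem 3.7.

*Annotations.* Index each axis $z$ so that its last break is $0$, and let $-c_z$ be its first break. Choose $K\ge M+c_z$ for all $z$, and so large that distinct axes differ on $[-K,K]$.

A finite word *follows* $z$ if it ends with $z[-K,n]$ for some $n\ge K$. The last break of the word determines $n$, so a word follows at most one axis. Following $z$ is a regular property. Write the slope belonging to $z$ as $p_z/q_z$, using (HSlope).

Annotate each position of a word with three items:

- its *window*, consisting of the last $K$ letters up to and including it, or fewer near the beginning;
- its index modulo a common multiple of all $p_z$ and $q_z$;
- the axis followed by the prefix ending there, if any.

We use the annotations as new role names. The correctly annotated words form a regular language.

*Alphabets.* For each axis $z$, the support of $P_z$ consists of three kinds of annotations with windows of length $K$.

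- *Left letters* have a window that is a factor of $\lambda(z)$.
- *Middle letters* have a window that is a factor of $z$ and has a break.
- *Right letters* have a window that is a factor of $\rho(z)$, and they record that $z$ is followed.

The three kinds are disjoint, since $\lambda(z)\ne\rho(z)$ and $K\ge M$. The calls of $P_z$ are the left letters with index divisible by $p_z$. Its returns are the right letters with index divisible by $q_z$. The remaining letters of the support are internal.

A return of $P_z$ has no break in its window and follows only $z$. So it can belong to another alphabet $P_{z'}$ only as a left letter, which forces $\rho(z)=\lambda(z')$. By (IRet) and (HAcyc), the interference graph is acyclic.

*Programs.* Let $L=u^\#vw^\#\in\mathcal H$ have axis $z$. Consider an occurrence of $u^nvw^n$ in a correctly annotated word, with $n$ so large that the occurrence covers $z[-K,K]$.

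After its first $K$ letters, every window is a factor $z(e-K,e]$. The letter is left if $e<M-c_z$, and right if $e\ge K$. Otherwise the window contains one of the breaks $-c_z$ and $0$, and the letter is middle. So the rest of the occurrence lies in $\mathrm{supp}\,P_z$, and its calls precede its returns.

Define
$$d=\frac{\text{letters read from the }u\text{-part}}{p_z}-\frac{\text{letters read from the }w\text{-part}}{q_z}.$$
Throughout the occurrence, $d$ differs by at most a constant from the number of calls minus the number of returns read after the first $K$ letters.

For each choice of the first $K$ letters, we build a VPA over $P_z$ for the rest. It guesses a factorisation $u^mvw^{m'}$ and checks that calls precede returns. It keeps the above difference in its control, rejecting if the constant is exceeded. At the end it tests $d=0$, which is equivalent to $m=m'$.

The last test only compares the number of calls minus the number of returns with a bounded integer. The VPA does this by marking its lowest stack symbols with their heights, and by counting boundedly many returns on the empty stack.

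Adding the finitely many short cases, we obtain a path expression $L'$ over the alphabets $P_z$. It matches a factor of a correctly annotated word exactly if the underlying word is in $L$.

*Reduction.* In the given concept, replace each $L$ by $L'$, and each role name by the sum of the annotations whose window ends with it. Add a regular universal restriction forbidding incorrectly annotated paths from the current element. Annotating an unravelled model of the old concept gives a model of the new one. Erasing annotations in an unravelled model of the new concept gives the converse. ∎

**Tilings.** For the converse we use the rectangle tiling problem [vEB97] in the following form. We are given a finite set $T$, a relation $V\subseteq T^2$, and regular conditions on rows, on the first row and on the last row. We ask for rows $0,\dots,h$ over $T$, with $h\ge1$ and a common length $W\ge2$, that meet these conditions and whose vertical neighbours are related by $V$. This problem is undecidable.

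Consider a proper loop $L=(\zeta^a)^\#v(\xi^b)^\#$ with $v$ non-empty, and a path spelling $\zeta^Nv\xi^{N'}$. The *left port* $x$ is the element $x$ copies of $\zeta$ before $v$. The *right port* $y$ is the element $y$ copies of $\xi$ after $v$.

The subpath between these ports matches $L$ exactly if $(x,y)=(an,bn)$ for some $n$. Indeed, any other match would give $\zeta^ev=v\xi^f$ with $e,f>0$, making the axis periodic. We call such ports *linked*.

Our concepts have the form $\exists\pi.\top$, where the regular expression $\pi$ describes a path and labels its ports by tests. Inclusions $A\sqsubseteq\forall L.\neg A'$ forbid chosen pairs of labels on linked ports. Some ports are *cells*. A cell carries a tile, and flags for the beginning and the end of a row.

We say that $L$ *aligns* a set $X$ of left cells with a set $Y$ of right cells if we impose the following.

- The labels indicate membership in $X$ and $Y$, and mark in each set the cell farthest from $v$.
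- Both sets are non-empty, and their positions are divisible by $a$ and $b$, respectively.
- Linked ports agree on membership and on being the farthest cell.

The links then form a bijection between $X$ and $Y$ that preserves the order of distances from $v$. To see this, let $an$ and $bn'$ be the farthest cells. The link numbered $\min(n,n')$ exists on the path, so $n=n'$. All smaller links exist as well.

**Lemma 5.4.** *If (HAcyc) fails, then concept satisfiability is undecidable.*

*Proof.* Take loops $L_0,\dots,L_{k-1}$ along a cycle, with indices modulo $k$. After concatenating fixed words to them, we may assume that
$$L_j=(\zeta_j^{a_j})^\#\,v_j\,(\zeta_{j+1}^{b_j})^\#$$
with $v_j$ non-empty. Here we use the identity $y(y'y)^n=(yy')^ny$ to pass between conjugate words.

Let $\pi$ describe the paths $\zeta_0^{N_0}v_0\zeta_1^{N_1}v_1\cdots\zeta_h^{N_h}$ in which the cells of the $j$-th segment $\zeta_j^{N_j}$ spell row $j$, reversed for odd $j$. The labels record $j$ modulo $4k$, and inclusions concern only labels with consecutive residues. Let $L_j$ align the cells of segment $j$ with those of segment $j+1$, and require linked cells to respect $V$. Since orientations alternate, links join equal columns. So every model yields a tiling.

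Conversely, take a tiling. Place the cells of segment $j$ at intervals of $D_j$ ports, with a cell at each end, where $D_{j+1}=D_jb_j/a_j$. Choose $D_0$ so that all $D_j$ are large and divisible by all $a_i$ and $b_i$. The links between adjacent segments then satisfy all inclusions.

Any other path between ports with consecutive residues crosses at least five of the words $v_i$. It therefore has two breaks that are far apart. The breaks of a word in $L_j$ lie within a bounded distance of each other, so such a path does not match $L_j$. Hence the labelled path is a model. ∎

**Lemma 5.5.** *If (HSlope) fails, then concept satisfiability is undecidable.*

*Proof.* Extend the two offending loops by fixed words along their common axis. They become $L_i=(\zeta^{a_i})^\#v(\xi^{b_i})^\#$ for $i=1,2$, with the same $\zeta$, $\xi$ and non-empty $v$. Put $\mu_i=a_i/b_i$. We may assume that $\kappa=\mu_1/\mu_2>1$.

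Let $\pi$ describe the paths $\zeta^Nv\xi^{N'}$ whose left cells spell rows $0,\dots,h$, in order of increasing distance from $v$. Let $Y$ be the set of all right cells.

- $L_2$ aligns the cells of rows $0,\dots,h-1$ with $Y$. Linked cells carry the same tile and flags.
- $L_1$ aligns the cells of rows $1,\dots,h$ with $Y$. Linked cells carry the same flags, and the pair (right tile, left tile) lies in $V$.

Composing the two bijections gives an order-preserving map from rows $0,\dots,h-1$ onto rows $1,\dots,h$. It preserves the flags, so it maps each row onto the next one. It also respects $V$. Thus every model yields a tiling.

Conversely, take a tiling and rationals $1\le x_1<\dots<x_W<\kappa$. Put cell $i$ of row $j$ at the left port $D\kappa^jx_i$. For $j<h$, put a copy of it at the right port $D\kappa^jx_i/\mu_2$. Choose $D$ so that all these numbers are integers divisible by $a_1a_2b_1b_2$. Then $L_2$ links each copy with its original, and $L_1$ links it with the cell above the original. All inclusions hold. ∎

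**Theorem 5.6.** *Let $\mathcal H$ be a finite set of proper paired loops. Concept satisfiability for $\mathcal{ALC}_{\mathsf{reg}}[\mathcal H]$ is decidable if and only if $\mathcal H$ is tame.*

In particular, the programs $r^\#s^\#$, for the edges $(r,s)$ of a finite loop-free directed graph on role names, can be added exactly when that graph is acyclic.

## 6. Negative results II: Functionality

The game of Section 3 lets each existential restriction take its own witness path. Functional roles make witnesses share elements. We use this to encode an injective matching.

An *incrementing counter automaton* has finitely many locations, and transitions labelled $\mathrm{inc}_c$, $\mathrm{dec}_c$ or $\mathrm{zero}_c$. Its counters start at zero and may spontaneously increase at any time. It is $\Pi^0_1$-complete to decide whether such an automaton has an infinite run visiting accepting locations infinitely often [DL09].

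Fix a path $\delta_0\delta_1\cdots$ of transitions from the initial location. Call position $i$ *due* if $\delta_i$ increments a counter that is later tested for zero.

**Lemma 6.1.** *The path underlies a run if and only if there is an injective map $f$ on the due positions such that $\delta_{f(i)}$ decrements the counter incremented by $\delta_i$, $f(i)>i$, and that counter is not tested between $i$ and $f(i)$.*

*Proof.* The least possible counter values arise when the only errors are decrements that leave zero unchanged. The path underlies a run exactly if these values pass all zero tests.

If they do, match each decrement of a positive value with the latest unmatched increment of that counter. This defines $f$.

Conversely, suppose $f$ exists. Consider the stretch before a test of $c$, back to the previous test of $c$ or to the start. Every suffix of this stretch has at least as many decrements of $c$ as increments. By induction over the tests, the tested value is zero. ∎

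**Theorem 6.2.** *Let $L=u^\#vw^\#$ be any proper paired loop. Concept satisfiability for $\mathcal{ALC}_{\mathsf{reg}}[L]$ is $\Pi^0_1$-hard over interpretations in which the roles occurring in $uvw$ are functional.*

*Proof.* Since $vw^\omega\neq u^\omega$, we may append copies of $w$ to $L$ and assume that $v$ is not a prefix of $u^\omega$.

We use one concept name per transition. Let $\mathrm{Inc}_c$, $\mathrm{Dec}_c$ and $\mathrm{Zero}_c$ be the unions of the names with the corresponding label. Let $\mathrm{Start}$ and $\mathrm{Acc}$ be the unions of those leaving the initial location and entering an accepting one. The names $\mathrm{Inc}'_c$, $\mathrm{Zero}'_c$ and $\mathrm{Pick}$ are fresh.

Our concept is $\mathrm{Start}\sqcap\forall u^*.D$, where $D$ is the conjunction of the following, over all counters $c$.

- **(FRun)** Exactly one transition name holds, some $u$-successor carries a transition that can follow it, and $\exists u^*.\mathrm{Acc}$ holds.
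- **(FCopy)** $(\mathrm{Inc}_c\to\forall L.\mathrm{Inc}'_c)\sqcap(\mathrm{Zero}_c\to\forall L.\mathrm{Zero}'_c)$.
- **(FAsk)** $(\mathrm{Inc}_c\sqcap\exists u^*.\mathrm{Zero}_c)\to\exists L.\mathrm{Pick}$.
- **(FOnce)** $\forall vw^*.(\mathrm{Pick}\to\forall ww^*.\neg\mathrm{Pick})$.
- **(FDec)** $\exists vw^*.(\mathrm{Pick}\sqcap\mathrm{Inc}'_c)\to\mathrm{Dec}_c$.
- **(FGap)** $\forall vw^*.(\mathrm{Zero}'_c\to\forall w^*.\neg(\mathrm{Pick}\sqcap\mathrm{Inc}'_c))$.

Take a functional model and an element satisfying the concept. Let $d_j$ and $e_{j,n}$ be the unique elements reached from it by $u^j$ and $u^jvw^n$, where these exist. By (FRun), the $d_j$ spell an infinite path $\delta_0\delta_1\cdots$ with infinitely many accepting visits. By functionality, the elements $L$-reachable from $d_i$ are exactly the existing $e_{j,j-i}$ with $j\ge i$.

Let $i$ be due, with $\delta_i$ labelled $\mathrm{inc}_c$. By (FAsk), we can choose $f(i)=j$ such that $e_{j,j-i}$ satisfies $\mathrm{Pick}$. It also satisfies $\mathrm{Inc}'_c$, by (FCopy). So (FDec) shows that $\delta_j$ decrements $c$, and in particular $j>i$.

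A test of $c$ at a position $\ell$ between $i$ and $j$ would put $e_{j,j-\ell}$ into $\mathrm{Zero}'_c$, contradicting (FGap). Finally, $f$ is injective by (FOnce). Lemma 6.1 now yields an accepting run.

Conversely, take an accepting run and the map $f$ from Lemma 6.1. Let the domain consist of all prefixes of the words $u^jvw^j$, with the natural functional roles. Different words $u^jv$ leave $u^\omega$ at different points. Hence the elements $e_{j,n}=u^jvw^n$ with $n\le j$ are pairwise distinct and lie off $u^\omega$.

Label $d_j=u^j$ with $\delta_j$. Put $e_{j,n}$ into $\mathrm{Inc}'_c$ or $\mathrm{Zero}'_c$ exactly if $\delta_{j-n}$ has the corresponding label. Interpret $\mathrm{Pick}$ as $\{e_{f(i),f(i)-i}\mid i\text{ due}\}$. Then (FRun), (FCopy) and (FAsk) hold by construction. The other three conditions restate the properties of $f$. ∎

Taking $L=r^\#s^\#$ shows that functionality, and hence counting, makes both $\mathcal{ALC}_{\mathsf{reg}}[r^\#s^\#]$ and $\mathcal{ALC}_{\mathsf{vpl}}$ undecidable.

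## 7. Conclusions

We located the decidability border of non-regular PDL for all finite sets of pushdown alphabets and for all finite sets of paired loops. In both settings decidability extends beyond a common partition. It ends at cycles and, for paired loops, at conflicting slopes. Over functional roles, no non-regular paired loop can be added. Our criteria do not cover arbitrary context-free languages, and we close with three open problems.

- Is there an effective criterion when a finite automaton, rather than the current letter alone, determines the stack operation?
- Is $\mathcal{ALC}_{\mathsf{reg}}[r^\#s^\#]$ with functionality in $\Pi^0_1$? Its valid inclusions would then be recursively enumerable.
- What is the exact complexity for each fixed acyclic set of alphabets? Does the height of the tower depend only on the longest path of the interference graph?

## References

- [ABKS12] M. F. Atig, A. Bouajjani, K. Narayan Kumar, P. Saivasan. Model checking branching-time properties of multi-pushdown systems is hard. arXiv:1205.6928, 2012.
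- [AM09] R. Alur, P. Madhusudan. Adding nesting structure to words. *J. ACM* 56(3), 2009.
- [Bed24] B. Bednarczyk. Exploring non-regular extensions of propositional dynamic logic with description-logics features. *Log. Methods Comput. Sci.* 20(2), 2024.
- [BHLS17] F. Baader, I. Horrocks, C. Lutz, U. Sattler. *An Introduction to Description Logic*. Cambridge University Press, 2017.
- [BL21] F. Bruse, M. Lange. A decidable non-regular modal fixpoint logic. *CONCUR*, 2021.
- [Cac03] T. Cachat. Higher order pushdown automata, the Caucal hierarchy of graphs and parity games. *ICALP*, 2003.
- [CPSW15] L. Clemente, P. Parys, S. Salvati, I. Walukiewicz. Ordered tree-pushdown systems. *FSTTCS*, 2015.
- [DL09] S. Demri, R. Lazić. LTL with the freeze quantifier and register automata. *ACM Trans. Comput. Log.* 10(3), 2009.
- [EHRS00] J. Esparza, D. Hansel, P. Rossmanith, S. Schwoon. Efficient algorithms for model checking pushdown systems. *CAV*, 2000.
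- [FL79] M. J. Fischer, R. E. Ladner. Propositional dynamic logic of regular programs. *J. Comput. Syst. Sci.* 18(2), 1979.
- [GN07] S. Göller, D. Nowotka. On a non-context-free extension of PDL. arXiv:0707.0562, 2007.
- [Har86] D. Harel. Effective transformations on infinite trees, with applications to high undecidability, dominoes, and fairness. *J. ACM* 33(1), 1986.
- [HPS81] D. Harel, A. Pnueli, J. Stavi. Propositional dynamic logic of context-free programs. *FOCS*, 1981.
- [HPS83] D. Harel, A. Pnueli, J. Stavi. Propositional dynamic logic of nonregular programs. *J. Comput. Syst. Sci.* 26(2), 1983.
- [HR93] D. Harel, D. Raz. Deciding properties of nonregular programs. *SIAM J. Comput.* 22(4), 1993.
- [KP83] T. Koren, A. Pnueli. There exist decidable context free propositional dynamic logics. *Logics of Programs*, LNCS 164, 1983.
- [LLS07] C. Löding, C. Lutz, O. Serre. Propositional dynamic logic with recursive programs. *J. Log. Algebr. Program.* 73(1–2), 2007.
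- [OS17] A. Okhotin, K. Salomaa. The quotient operation on input-driven pushdown automata. *DCFS*, 2017.
- [Sch91] K. Schild. A correspondence theory for terminological logics: Preliminary report. *IJCAI*, 1991.
- [Sto74] L. J. Stockmeyer. *The Complexity of Decision Problems in Automata Theory and Logic*. PhD thesis, MIT, 1974.
- [vEB97] P. van Emde Boas. The convenience of tilings. In *Complexity, Logic, and Recursion Theory*, 1997.
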